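\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xp}{\mathfrak{p}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tpi}{2\pi\ii}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\op}{\overline{p}}
\newcommand{\oq}{\overline{q}}
\newcommand{\oz}{\overline{z}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\val}{val}
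\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\avg}{avg}
\renewcommand{\Re}{\operatorname{Re}}

\title{Heights on curves and averages of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G50, 14D06, 14D07, 14G40}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Bloch, de Jong and Sert\"oz that expresses a N\'eron--Tate height through the limit mixed Hodge structure of a nodal degeneration. Averaging a period over rotations of the vanishing annulus removes its divergence exactly, so that no integral has to be followed into the node.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_0$ be a geometrically integral projective curve over a number field $K$ whose only singularity is one node. The node gives two points $p,q$ on the normalization $C$, and the divisor $p-q$ has a N\'eron--Tate height. A smoothing of the node gives a limit mixed Hodge structure, which has a height in the sense of Hain~\cite{Hain}. Bloch conjectured that the two heights agree modulo $\Q\cdot\log|\Q^\times|$, and likewise for nodal hypersurfaces of odd dimension. For curves, Bloch, de Jong and Sert\"oz~\cite{BdJS} proved this and found the exact difference. Beilinson~\cite{Bei} treats the conjecture in all dimensions by motivic methods.

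We give a simpler proof of the exact formula. Near the node, a smooth fiber is an annulus $uv=t$, and the period that carries the height is taken along a loop crossing this annulus. The loop may cross along any radius. If we \emph{average over all the radii}, then by Cauchy's theorem the annulus contributes precisely the multiple of $\log t$ that is subtracted in the definition of the limit, plus a fixed multiple of a boundary period. What remains is an integral that stays away from the node, and there one can put $t=0$.

\subsection{The two heights}

Let $X\to S$ be a proper flat morphism from a smooth surface to a smooth curve over $K$, with fiber $X_0$ over $0\in S(K)$. Fix a non-zero cotangent vector $\chi\in\Omega_{S,0}$. For each embedding $\sigma\colon K\hookrightarrow\C$, the first cohomology of the nearby fibers has a limit mixed Hodge structure $L_{\chi,\sigma}$. Its definition and that of its height are recalled in Section~\ref{sec:limit}. Put $\hgt(L_\chi)=\sum_\sigma\hgt(L_{\chi,\sigma})$.

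As in~\cite{BdJS}, we take $p,q$ to be $K$-rational, which costs at most a quadratic extension. We write $\langle\cdot,\cdot\rangle$ for the N\'eron--Tate pairing on divisor classes of degree zero on $C$, not divided by $[K:\Q]$, and $\hgt(D)=\langle D,D\rangle$. Formula~\eqref{eq:neron} below fixes the normalization.

\subsection{Statement of the main theorem}

Choose a parameter $t$ on $S$ at $0$ with $\dd t|_0=\chi$, and formal coordinates $u,v$ on $X$ at the node with $t=uv$. Label them so that $u$ restricts to a coordinate on $C$ at $p$, and $v$ to one at $q$. The Kodaira--Spencer image of $\chi$ is
\begin{equation}
\kappa(\chi)=\dd u|_p\otimes\dd v|_q\in\Omega_{C,p}\otimes\Omega_{C,q}.
\end{equation}
This tensor is the quadratic part of $t$ at the node. It is therefore independent of the choices, and over $\C$ it can be computed in holomorphic coordinates.

Let $\cc$ be a proper regular model of $C$ over $\co_K$, and let $\op,\oq$ be the sections extending $p,q$. The lattices $\op^*\Omega_{\cc/\co_K}$ and $\oq^*\Omega_{\cc/\co_K}$ define, for each maximal ideal $\xp$, a valuation $\val_\xp$ on $\Omega_{C,p}$, on $\Omega_{C,q}$ and on their tensor product. Set
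\begin{equation}
\log\|\chi\|=\sum_\xp\val_\xp(\kappa(\chi))\log\Nm(\xp),\qquad
(\mathcal{D}\cdot\ce)_\fin=\sum_\xp\iota_\xp(\mathcal{D},\ce)\log\Nm(\xp).
\end{equation}
Here $\mathcal{D},\ce$ are $\Q$-divisors on $\cc$ that do not meet on $C$, and $\iota_\xp$ is their intersection multiplicity over $\xp$. Finally, let $\Phi$ be a vertical $\Q$-divisor such that $\op-\oq+\Phi$ has degree zero on all fiber components of $\cc$.

\begin{mainthm*}[Bloch--de Jong--Sert\"oz]
With this notation,
\begin{equation}\label{eq:main}
\hgt(p-q)=\hgt(L_\chi)+\log\|\chi\|+2\,(\op\cdot\oq)_\fin-((\op-\oq)\cdot\Phi)_\fin.
\end{equation}
\end{mainthm*}

The proof in~\cite{BdJS} has four stages. It derives a formula for the height of a biextension from an arbitrary period matrix (\S\S2.2--2.3). It computes the limit period matrix, whose corner entry requires splitting both the path and the form near the node and comparing the limits of the pieces (\S\S3.3--3.4). It develops regularized N\'eron pairings and their local-to-global formula (\S\S4.2--4.3). Lastly, it evaluates these pairings as limits at each place (\S5).

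We keep the plan of comparing the two sides place by place, but need neither period matrices nor regularized pairings. The height is read off from one vector, the analysis at the node is replaced by an identity on a single smooth fiber, and no $\xp$-adic limit occurs. Apart from the definitions of Schmid and Hain and the topology of a Lefschetz degeneration, we use the existence of Green's functions, Grauert's base change theorem, and N\'eron's formula for divisors with \emph{disjoint} supports. All of these are also inputs to~\cite{BdJS}, and no result of that paper is used.

\subsection{Overview of the paper}

Section~\ref{sec:smoothing} proves the averaging identity (Lemma~\ref{lem:average}) and deduces the value of the height at one complex embedding (Theorem~\ref{thm:arch}). Section~\ref{sec:proof} moves $p-q$ off itself with one rational function, after which N\'eron's formula becomes~\eqref{eq:main} term by term. It ends with the case of several nodes.

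\section{The height of a smoothing}\label{sec:smoothing}

In this section the ground field is $\C$. By the holomorphic Morse lemma, we may take the coordinates $u,v$ with $t=uv$ to be holomorphic on a neighbourhood of a closed bidisk $|u|,|v|\le\varepsilon$ in $X$.

A \emph{Green's function} of a divisor $E=\sum n_z z$ of degree zero on $C$ is a real harmonic function $g_E$ on the complement of its support such that $g_E-n_z\log|w|$ extends harmonically over $z$, where $w$ is a coordinate centered at $z$. It exists and is unique up to an additive constant. Our goal is the following.

\begin{theorem}\label{thm:arch}
Let $g$ be a Green's function of $p-q$, and put
\[
a=(g-\log|u|)(p),\qquad b=(g+\log|v|)(q).
\]
Then $\hgt(L_\chi)=a-b$.
\end{theorem}

\subsection{Loops on the nearby fibers}

Let $t$ range over a short real interval $[0,t_0]$ with $t_0<\varepsilon^2$. Removing the open bidisk from the fiber $X_t$ leaves a compact surface $Y_t$ bounded by the circles $|u|=\varepsilon$ and $|v|=\varepsilon$. In particular, $Y=Y_0$ is $C$ with disks around $p$ and $q$ removed, and is connected. The family $(Y_t)$ contains no critical point of $t$. We identify each $Y_t$ with $Y$ by the flow of a smooth lift of $\partial/\partial t$, chosen to kill $u$ near the first circle and $v$ near the second. The identification then preserves these boundary coordinates.

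For $t>0$, the rest of $X_t$ is the annulus $t/\varepsilon\le|u|\le\varepsilon$. For $\theta\in[0,2\pi]$, let $\rho_\theta$ be its radius $u=re^{\ii\theta}$, with $r$ decreasing from $\varepsilon$ to $t/\varepsilon$. It leaves $Y$ at the point $u=\varepsilon e^{\ii\theta}$ and returns at the point $v=\varepsilon e^{-\ii\theta}$. Neither point depends on $t$.

Fix a path $\gamma_0$ in $Y$ from $v=\varepsilon$ to $u=\varepsilon$. Sliding its ends along the boundary gives paths $\gamma_\theta$ in $Y$ from $v=\varepsilon e^{-\ii\theta}$ to $u=\varepsilon e^{\ii\theta}$. The loops $\gamma_\theta+\rho_\theta$ vary continuously with $\theta$, so they all have the same class $\alpha\in\HH_1(X_t,\Z)$. By Mayer--Vietoris,
\begin{equation}
\HH_1(X_t,\Z)=\Z\alpha\oplus\HH_1(Y,\Z).
\end{equation}
Parallel transport along $(0,t_0]$ preserves $\alpha$ and the classes from $Y$, so we regard this as one group $\Lambda$. Let $\beta\in\HH_1(Y,\Z)$ be the vanishing cycle $|u|=\varepsilon$, oriented counter-clockwise.

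\subsection{The limit and its height}\label{sec:limit}

By the Picard--Lefschetz formula, the monodromy on $\Lambda$ is $1+N$, where $N\alpha=\beta$ and $N$ vanishes on $\HH_1(Y,\Z)$. To check the sign, note that the end point $u=t/\varepsilon$ of $\rho_0$ turns counter-clockwise when $t$ does.

Schmid's limit mixed Hodge structure $L=L_\chi$ is defined as follows~\cite[(4.9), (6.16)]{Schmid}. Its lattice is $W_2L=\Hom(\Lambda,\Z)$, in which $W_1L$ is the annihilator of $\beta$ and $W_0L$ that of $\HH_1(Y,\Z)$. A holomorphic $1$-form $\mu$ on $X_t$ gives a vector $\widetilde\mu\in L_\C$ by
\begin{equation}\label{eq:untwist}
\widetilde\mu(\delta)=\int_\delta\mu-\frac{\log t}{\tpi}\int_{N\delta}\mu,\qquad\delta\in\Lambda.
\end{equation}
These vectors form a subspace of $L_\C$ depending on $t$, and $F^1L$ is its limit in the Grassmannian as $t\to0$. In particular, any limit of such vectors as $t\to0^+$ lies in $F^1L$.

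The Tate twist $B=L(1)$ has $B_\Z=\tpi L_\Z$, $F^0B=F^1L$ and $W_kB_\C=W_{k+2}L_\C$. It is a biextension of $H=\Gr^W_{-1}B$ through the identifications
\begin{equation}\label{eq:orientation}
W_{-2}B\simeq\Z(1),\quad\omega\mapsto\omega(\alpha),\qquad\qquad
\Gr^W_0B\simeq\Z,\quad\omega\mapsto\omega(\beta)/(\tpi).
\end{equation}
Since $N\alpha=\beta$, the signs are those of~\cite[\S3.3]{BdJS}. By Hain~\cite[\S3.2]{Hain}, the weight filtration has a real splitting in which
\begin{equation}\label{eq:splitting}
B_\R=\R(1)\oplus H_\R\oplus\R,\qquad F^0B=F^0H\oplus\C\cdot(h,0,1)
\end{equation}
for a unique $h\in\R$. By definition, $\hgt(L_\chi)=h$.

\begin{lemma}\label{lem:height}
Suppose that $\omega\in F^1L$ is purely imaginary on $\HH_1(Y,\Z)$ and that $\omega(\beta)=\tpi$. Then $\hgt(L_\chi)=\Re\omega(\alpha)$.
\end{lemma}

\begin{proof}
In the splitting~\eqref{eq:splitting} we have $\omega=(h,y,1)$ with $y\in F^0H$. The real part $\Re\omega\colon\Lambda\to\R$ is the projection of $\omega$ to $L_\R=\ii B_\R$ along $B_\R$, so it has the form $(h,y',0)$. By hypothesis it lies in $W_{-2}B_\C$. Hence $y'=0$, and its value on $\alpha$ is $h$ by~\eqref{eq:orientation}.
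\end{proof}

\subsection{Averaging over the annulus}

Write $\avg_\theta$ for $\frac1{2\pi}\int_0^{2\pi}(\cdot)\,\dd\theta$. The next identity expresses $\widetilde\mu(\alpha)$ in terms of $\mu|_Y$ alone, by a formula in which $t$ does not appear.

\begin{lemma}\label{lem:average}
For every $t\in(0,t_0]$ and every holomorphic $1$-form $\mu$ on $X_t$,
\begin{equation}\label{eq:average}
\widetilde\mu(\alpha)=\avg_\theta\int_{\gamma_\theta}\mu-\frac{2\log\varepsilon}{\tpi}\int_\beta\mu.
\end{equation}
\end{lemma}

\begin{proof}
On the annulus write $\mu=\varphi(u)\,\dd u/u$. By Cauchy's theorem, $\varphi$ has the same mean $\frac1{\tpi}\int_\beta\mu$ on every circle $|u|=r$. Therefore
\[
\avg_\theta\int_{\rho_\theta}\mu
=\int_\varepsilon^{t/\varepsilon}\avg_\theta\varphi(re^{\ii\theta})\,\frac{\dd r}{r}
=\frac{\log t-2\log\varepsilon}{\tpi}\int_\beta\mu.
\]
Now average the equality $\int_\alpha\mu=\int_{\gamma_\theta}\mu+\int_{\rho_\theta}\mu$ and substitute in~\eqref{eq:untwist}.
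\end{proof}

\subsection{Proof of Theorem~\ref{thm:arch}}

The form $\eta=2\partial g$ satisfies $\Re\eta=\dd g$. It is holomorphic on $C$ except for simple poles at $p$ and $q$, with residues $1$ and $-1$. Thus it is a section of the dualizing sheaf of $X_0$. On all fibers near $X_0$, the space of sections of the dualizing sheaf has the same dimension, namely the arithmetic genus. By Grauert's theorem~\cite[\S5, Corollary~2]{Mumford}, $\eta$ therefore extends to a section of the relative dualizing sheaf over a neighbourhood of $0\in S$. This gives holomorphic forms $\mu_t$ on $X_t$ for small $t>0$. As $Y$ is compact and avoids the node, $\mu_t\to\eta$ uniformly on $Y$.

By~\eqref{eq:untwist} and~\eqref{eq:average}, the vectors $\widetilde\mu_t$ converge. Their limit $\omega\in F^1L$ is given by
\[
\omega(\delta)=\int_\delta\eta\quad\text{for }\delta\in\HH_1(Y,\Z),\qquad
\omega(\alpha)=\avg_\theta\int_{\gamma_\theta}\eta-2\log\varepsilon.
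\]
Since $\Re\eta=\dd g$ and $\int_\beta\eta=\tpi$, Lemma~\ref{lem:height} applies and yields
\[
\hgt(L_\chi)=\avg_\theta\int_{\gamma_\theta}\dd g-2\log\varepsilon
=\avg_{|u|=\varepsilon}\,(g-\log|u|)-\avg_{|v|=\varepsilon}\,(g+\log|v|).
\]
The two functions being averaged are harmonic on the disks $|u|\le\varepsilon$ and $|v|\le\varepsilon$ in $C$. Their means are their central values $a$ and $b$. \qed

\begin{remark}
Theorem~\ref{thm:arch} is equivalent to~\cite[Theorem~3.1]{BdJS}, and the use of $\eta$ and its extension comes from that paper. Lemma~\ref{lem:height} only unwinds Hain's definition; compare~\cite[\S3.4]{BdJS} and~\cite[\S1.1]{Bei}. Expansions of periods in plumbing families go back to Fay~\cite[Chapter~III]{Fay} and Yamada~\cite{Yamada}; see also~\cite{HN} and~\cite[\S5]{Ben}. Hoffman~\cite{Hoffman} and Hao~\cite{Hao} describe the limit by a $1$-motive. Integration over all radii of an annulus is an old device, familiar from the length--area method~\cite[Chapter~4]{Ahlfors}. Our contribution is its use in place of the asymptotic analysis at the node.
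\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

We return to the number field $K$ and recall N\'eron's formula~\cite{Neron}, in the form given in~\cite[\S\S3--4]{Gross}. Let $D,E$ be divisors of degree zero on $C$ with disjoint supports. Let $\overline D$ be the closure of $D$ in $\cc$, and let $\ce$ be a $\Q$-divisor extending $E$ that has degree zero on all fiber components. Then
\begin{equation}\label{eq:neron}
\langle D,E\rangle=\sum_{\sigma\colon K\hookrightarrow\C}g_{E,\sigma}(D)-(\overline D\cdot\ce)_\fin,
\end{equation}
where $g_{E,\sigma}$ is a Green's function of $E$ on $C\otimes_\sigma\C$, evaluated additively on $D$.

By weak approximation in $K(C)$, there is a function $f$ with a simple zero at $p$, a simple pole at $q$, and any prescribed non-zero leading coefficients at these points. Choose it so that
\begin{equation}\label{eq:f}
\dd f|_p\otimes\dd(1/f)|_q=\kappa(\chi).
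\end{equation}
We apply~\eqref{eq:neron} to
\[
D=p-q,\qquad E=p-q-\divv_C(f),\qquad\ce=\op-\oq+\Phi-\divv_\cc(f).
\]
This is allowed, because $E$ avoids $p$ and $q$, and a principal divisor has degree zero on every fiber component. Since $E$ is linearly equivalent to $D$, the left side of~\eqref{eq:neron} is $\hgt(p-q)$. It remains to identify the two terms on the right.

\subsection{The Archimedean term}

Fix $\sigma$ and take $u,v,g,a,b$ as in Theorem~\ref{thm:arch}. Write $\dd f|_p=c\,\dd u|_p$ and $\dd(1/f)|_q=c'\,\dd v|_q$, so that $cc'=1$ by~\eqref{eq:f}. The function $g-\log|f|$ is a Green's function of $E$. Its value at $p$ is $a-\log|c|$, and its value at $q$ is $b+\log|c'|$. Hence
\begin{equation}\label{eq:infinite}
g_{E,\sigma}(D)=a-b=\hgt(L_{\chi,\sigma}).
\end{equation}

\subsection{The non-Archimedean term}

\begin{lemma}\label{lem:adjunction}
If $\psi\in K(C)$ has a simple zero at $z\in C(K)$, then for every $\xp$,
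\[
\iota_\xp(\oz,\divv_\cc(\psi)-\oz)=\val_\xp(\dd\psi|_z).
\]
\end{lemma}

\begin{proof}
As $\cc$ is regular, the ideal $I$ of $\oz$ has a local generator $w$ at the point of $\oz$ over~$\xp$. As $\oz$ is a section, $\dd\colon I/I^2\to\oz^*\Omega_{\cc/\co_K}$ is an isomorphism, so $\val_\xp(\dd w|_z)=0$. Now $\psi/w$ is a local equation for $\divv_\cc(\psi)-\oz$, and $\dd\psi|_z=(\psi/w)(z)\,\dd w|_z$. Both sides thus equal $\val_\xp((\psi/w)(z))$.
\end{proof}

Expanding the definition of $\ce$ gives
\begin{align*}
-(\op\cdot\ce)_\fin&=(\op\cdot(\divv_\cc(f)-\op))_\fin+(\op\cdot\oq)_\fin-(\op\cdot\Phi)_\fin,\\
(\oq\cdot\ce)_\fin&=(\oq\cdot(\divv_\cc(1/f)-\oq))_\fin+(\op\cdot\oq)_\fin+(\oq\cdot\Phi)_\fin.
\end{align*}
By Lemma~\ref{lem:adjunction} and~\eqref{eq:f}, the first terms on the right add up to $\log\|\chi\|$. Therefore
\begin{equation}\label{eq:finite}
-(\overline D\cdot\ce)_\fin=\log\|\chi\|+2\,(\op\cdot\oq)_\fin-((\op-\oq)\cdot\Phi)_\fin.
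\end{equation}
Substituting~\eqref{eq:infinite} and~\eqref{eq:finite} in~\eqref{eq:neron} proves the main theorem. \qed

\begin{remark}
Moving a divisor by a function with prescribed leading terms is the device of Gross~\cite[\S5]{Gross}. It appears in~\cite[\S4.3]{BdJS} as a tool for studying regularized pairings, while here it takes their place. Lemma~\ref{lem:adjunction} is the usual adjunction formula for a section.
\end{remark}

\subsection{Several nodes}

The same proof gives the extension outlined in~\cite[\S5.4]{BdJS}. Let $X_0$ be geometrically integral with $m$ nodes, whose preimages $p_i,q_i$ are $K$-rational. Put $D=\sum_i(p_i-q_i)=\sum_z n_z z$. Define $\|\chi\|_i$ using the $i$-th node, and choose $\Phi$ for $\overline D$ as before.

At a complex embedding, remove one bidisk for each node. Then $\Lambda=\bigoplus_i\Z\alpha_i\oplus\HH_1(Y,\Z)$ and $N\alpha_i=\beta_i$. The outer summands in~\eqref{eq:splitting} have rank $m$, and
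\[
F^0B=F^0H\oplus\{(hx,0,x):x\in\C^m\}
\]
for a real $m\times m$ matrix $h$. The total height $\hgt(L_{\chi,\sigma})$ is the sum of the entries of $h$. Take for $g$ a Green's function of $D$, with constants $a_i,b_i$ at the $i$-th node. Lemma~\ref{lem:average} holds for each annulus, and produces a vector $\omega\in F^1L$ with $x=(1,\dots,1)$ and $\Re\omega(\alpha_i)=a_i-b_i$. By the proof of Lemma~\ref{lem:height}, this number is the $i$-th row sum of $h$. So $\hgt(L_{\chi,\sigma})=\sum_i(a_i-b_i)$.

Now choose $f$ to satisfy~\eqref{eq:f} at every node. Then~\eqref{eq:neron}, with Lemma~\ref{lem:adjunction} applied to $\psi=f^{n_z}$ at each point $z$ of $D$, gives
\[
\hgt(D)=\hgt(L_\chi)+\sum_{i=1}^m\log\|\chi\|_i-\sum_{z\ne z'}n_zn_{z'}\,(\oz\cdot\overline{z'})_\fin-(\overline D\cdot\Phi)_\fin,
\]
where $(z,z')$ runs over ordered pairs of distinct points in the support of $D$.

\end{document}
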